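# On image segmentation at the information theoretic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** To segment a noisy piecewise constant image is to find how many regions it has and where their boundaries lie. In one dimension it is well understood when this can be done. For images, the available guarantees restrict the number or the shape of the regions, or require a much stronger signal. This paper determines the limit, up to a constant factor, in every dimension $d$. We construct a linear-time procedure that, for any image with $n$ pixels, returns the true number of regions with high probability once all adjacent regions satisfy $\delta^2r^d\gtrsim\sigma^2\ln(2n/r^d)$. Here $\delta$ is their contrast, $r$ is the smaller of their widths and $\sigma$ is the noise level. In the minimax sense, no procedure can do with less. The number of regions is unrestricted, and their widths and contrasts are unknown and may be of different orders. The procedure also gives simultaneous confidence sets for the regions, locates the boundaries at the minimax rate, and attains the sharp threshold for labeling every pixel correctly. By comparison, BIC is inconsistent when the candidate boundaries are unrestricted, and the usual MDL criterion fails at contrasts of order $n^{-1/4}$, while the limit is $n^{-1/2}$.

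## 1. Introduction

An image is segmented by dividing its pixels into connected regions, each uniform in gray value and different from its neighbors. This is usually the first step of an image analysis, since objects must be found before they can be counted or measured. In statistical terms, one observes a piecewise constant function on a grid, corrupted by noise, and wishes to estimate the number of regions and their boundaries.

The Akaike and Bayesian information criteria (AIC and BIC) and the minimum description length (MDL) principle have long been used for this purpose; see Leclerc (1989), Zhu and Yuille (1996), Lee (2000) and Stanford and Raftery (2002). Aue and Lee (2011) began the study of their consistency, for a fixed image sampled on finer and finer grids. Behind that study lies a wider question. How small, how faint and how numerous can the regions be before segmentation becomes impossible, and can a fast method work up to that point?

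In one dimension the question has been answered by a line of work that includes Yao (1988), Frick, Munk and Sieling (2014) and Verzelen et al. (2023). For images, minimax theory covers the estimation of a single set [Korostelev and Tsybakov (1993), Mammen and Tsybakov (1995)], the detection of a single cluster [Arias-Castro, Candès and Durand (2011)] and denoising [Fan and Guan (2018)]. Results on recovering a partition are more limited.

- Madrid Padilla, Yu and Rinaldo (2021) treat unions of rectangles. Their signal requirement grows in proportion to the number of dyadic rectangles needed to describe the whole image, and they ask whether this factor can be avoided.
- Yu, Madrid Padilla and Rinaldo (2022) treat general graphs, mainly with two pieces, and Wang and Zheng (2025) treat large, well separated anomalies. Their classes include very thin sets. For a square covering a fixed fraction of a planar image, both need a contrast of order at least $\sigma n^{-1/4}$.
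- Su, Chen and Wang (2026) treat separated discs on spheres, and Bonnerjee, Karmakar and Michailidis (2026) treat rectangular patches under dependence.

The goal of this paper is to answer the question for regions of general shape in every dimension. We attach a *width* to each region. We then give a procedure that finds the true number of regions under a condition on the widths and the contrast of each adjacent pair, and show that this condition is optimal up to a constant. At a fixed noise level it allows of the order of $n/\ln n$ regions. For a few large regions it allows contrasts of order $\sigma n^{-1/2}$. We also bound the probability of mislabeling each individual pixel, with an exponent of the optimal order.

Several ingredients are borrowed. Testing a window by intersecting confidence intervals goes back to Goldenshluger and Nemirovski (1997); see Polzehl and Spokoiny (2003) for adaptive windows in images. Scale-dependent thresholds are as in Dümbgen and Spokoiny (2001). Pruning a tree of connected components is familiar from clustering [Chazal et al. (2013), Chaudhuri et al. (2014)], and labeling by bottleneck paths from Falcão, Stolfi and Lotufo (2004). The width is a truncated form of the condition of John (1961). The rule for selecting regions, the scale-limited paths and the resulting guarantees are, to our knowledge, new.

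Section 2 describes the model and the procedure. The theorems are stated in Section 3 and discussed further in Section 4. All proofs are in the Appendix.

## 2. Background

Let $N=2^p$ and $n=N^d$. The domain $\Omega=[0,N]^d$ is divided into $n$ closed unit cubes, the pixels. Distances are in the supremum norm, and distances from a pixel are measured from its center. Write $B(z,s)$ for the set of points of $\Omega$ within distance $s$ of $z$. We observe
$$y_i=f_i+\varepsilon_i,\qquad i=1,\dots,n.$$

The regions $R_1,\dots,R_{m^0}$ of $f$ are the maximal sets of pixels that are connected through shared faces and on which $f$ is constant. We regard them as closed subsets of $\Omega$, with gray values $\mu_1,\dots,\mu_{m^0}$. Two regions are *adjacent* if they share a face. Their *interface* $\Gamma_{\nu\kappa}$ is the union of the shared faces, and their *contrast* is $\delta_{\nu\kappa}=|\mu_\nu-\mu_\kappa|$. Regions that are not adjacent may have the same gray value, even if they touch at a corner. Let $b$ be the total number of interface faces, $\delta$ the smallest contrast, and $\Delta=\max_\nu\mu_\nu-\min_\nu\mu_\nu$.

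For an integer $k\le p$, the *cubes of level $k$* are the closed dyadic cubes of side $2^k$ in $\Omega$. Write $\bar y_Q$ and $\bar\varepsilon_Q$ for averages over the pixels of a cube $Q$. Negative levels are allowed, and a cube of negative level takes the value of the pixel containing it. An average at level $k$ therefore involves $v_k=2^{d\max(k,0)}$ pixels. We assume only that, for a known $\sigma$ and every cube $Q$ of level $k$,
$$P\bigl(|\bar\varepsilon_Q|>u\sigma v_k^{-1/2}\bigr)\le 2e^{-u^2/2},\qquad u\ge0. \tag{1}$$
This covers independent sub-Gaussian noise, and also correlated Gaussian noise whose covariance matrix has norm at most $\sigma^2$.

For $d=2$, consider a candidate partition into $m$ regions with areas $a_\nu$, perimeters $b_\nu$ and residual sum of squares RSS. The criteria studied by Aue and Lee (2011) add to $\frac n2\ln(\mathrm{RSS}/n)$ the penalties
$$2m\ \ (\mathrm{AIC}),\qquad m\ln n\ \ (\mathrm{BIC}),\qquad m\ln n+\frac{\ln3}2\sum_\nu b_\nu+\frac12\sum_\nu\ln a_\nu\ \ (\mathrm{MDL}). \tag{2}$$

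Our procedure instead makes local comparisons at all scales. Its inputs are $\sigma$, an error probability $\alpha\in(0,1/2]$ and a shape parameter $J\ge1$. Put $q=\lceil\log_2J\rceil+2$. For a cube $Q$ of level $k$, define
$$I(Q)=[\bar y_Q-\rho_k,\ \bar y_Q+\rho_k],\qquad \rho_k^2=\frac{2\sigma^2}{v_k}\ln\frac{4n^2}{\alpha v_k^2}.$$
Note that $\rho_k$ is nonincreasing in $k$. Let $\mathcal E$ be the event that $|\bar\varepsilon_Q|\le\rho_k$ for all cubes of all levels. By (1),
$$P(\mathcal E^c)\le\sum_{k=0}^p\frac n{v_k}\cdot\frac{\alpha v_k^2}{2n^2}\le\alpha.$$

Call a set $S\subset\Omega$ *flat* if the intervals $I(Q)$ of all dyadic cubes $Q\subset S$ have a common point. In coding terms, one gray value describes $S$ so well that no cube gains enough likelihood from a value of its own to pay for its address. Subsets of flat sets are flat.

For $Q$ of level $k$, let $Q^*$ be the set of points of $\Omega$ within distance $2^k$ of $Q$. Call $Q$ *quiet* if $Q^*$ is flat. Let $U_k$ be the union of the quiet cubes of level $k$, with $U_k=U_p$ for $k>p$. Then $U_{k+1}\subset U_k$.

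**Step 1: counting.** Put $k_0=-q-2$. For $k_0\le k\le p$, a *core* of level $k$ is a connected component of $U_k$ that

1. meets $U_{k+q}$, and
2. lies in a flat component of $U_{k-q}$.

Any two cores are nested or disjoint. The maximal cores are called *seeds*, and $\hat m$ is their number. The level of a seed is the lowest level at which it is a core.

**Step 2: labeling.** A *chain* from a seed $K$ to a pixel $x$ is a sequence of quiet cubes with the following properties. It starts with a cube in $K$ whose level is that of $K$. Each move goes either to a touching cube of the same level or to a subcube one level down. At most $2^{q+1}$ moves of the first kind are made on each level. It ends with a cube of level $k_0$ that contains the center of $x$. Let $\mathcal A(x)$ be the set of seeds that have a chain to $x$.

Let $\hat I_K$ be the intersection of the intervals $I(Q)$ over all $Q\subset K$, and let $\hat\Delta$ be the range of the midpoints of the $\hat I_K$. Put
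$$\hat\jmath=\frac2d\log_2\max(1,\sigma/\hat\Delta),\qquad \pi_j=2\{\ln(3+|j-\hat\jmath|)\}^{1/2},$$
with $\hat\jmath=0$ if $\hat\Delta=0$. In a chain from $K$, a cube $Q$ of level $k$ has the score
$$\max_{P}\ \sigma^{-1}v_j^{1/2}\operatorname{dist}(\bar y_P,\hat I_K)-\pi_j,\qquad j=\max(k-q,0), \tag{3}$$
where $P$ runs over the cubes of level $k-q$ in $Q^*$. The score of a chain is the largest score of its cubes. Each pixel is assigned to the seed from which it is reached by a chain of lowest score. Ties, and pixels with no chain, are resolved arbitrarily.

Both steps together take $O(n)$ operations, with a constant depending only on $d$ and $J$; see Appendix A.5.

## 3. Main results

In brief, the procedure finds the regions whenever their widths and contrasts make this possible, up to a constant, whereas the criteria (2) do not.

The *depth* of a point $z$ in a region is $D_\nu(z)=\operatorname{dist}(z,\Omega\setminus R_\nu)$. For $1/2\le r\le N$, we say that $R_\nu$ has *width* $r$ if it has a center $c_\nu$ with the following property. From every $z\in R_\nu$ there is a 1-Lipschitz curve $\gamma_z\colon[0,\infty)\to R_\nu$ that starts at $z$, is eventually equal to $c_\nu$, and satisfies
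$$D_\nu(\gamma_z(t))\ge\min(t/J,\ r)\qquad\text{for all }t\ge0. \tag{4}$$

Every region has width $1/2$: move to the center of the current pixel, and then from center to center. So the definition excludes no image. In the same way, a region made of dyadic cubes of side $s$ has width $s/2$. A winding ribbon has width of the order of its thickness, whatever its length. Holes, corners, necks and fractal boundaries are all permitted. Below, $r_\nu$ denotes any width of $R_\nu$, and the statements are strongest when it is taken as large as possible.

A union of pixels is a *John set* if every point is joined to a common center by a 1-Lipschitz curve whose depth in the set is at least $t/J$ up to the time of arrival. The volume of such a set is of order $r^d$, where $r$ is its largest width. Let $m_J(f)$ be the least number of John sets, on each of which $f$ is constant, that cover $\Omega$.

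Our only signal condition concerns an adjacent pair of regions:
$$\delta_{\nu\kappa}^2\,r_{\nu\kappa}^d\ \ge\ A\sigma^2\ln\frac{2n}{\alpha r_{\nu\kappa}^d},\qquad r_{\nu\kappa}=\min(r_\nu,r_\kappa). \tag{5}$$

### 3.1. Consistency for the number of regions

**Theorem 3.1.** *There is a constant $A$, depending only on $d$ and $J$, such that the following hold for every image on the event $\mathcal E$.*

*(a) $\hat m\le m_J(f)$.*

*(b) If $R_\nu$ satisfies (5) with each region adjacent to it, then exactly one seed meets $R_\nu$, and this seed lies in $R_\nu$.*

*In particular, if all adjacent pairs satisfy (5), then $P(\hat m=m^0)\ge1-\alpha$.*

Part (a) needs no signal condition. When the regions are John sets, it makes $\hat m$ a lower confidence bound for $m^0$. Part (b) is local: a region is found even if other parts of the image cannot be resolved.

For $d=1$, condition (5) agrees up to constants with the high-energy condition of Verzelen et al. (2023). Suppose next that the regions are made of dyadic rectangles of bounded aspect ratio and volume at least $a$. Then (5), with $\alpha=1/n$, follows from $\delta^2a\ge C\sigma^2\ln n$. For counting such regions, the extra factor of Madrid Padilla, Yu and Rinaldo (2021) can therefore be removed.

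The regions need not follow the pixel grid. Let $R_1,\dots,R_{m^0}$ be closed sets with disjoint interiors that cover $\Omega$, and call two of them adjacent if they intersect. Suppose that $f_i=\mu_\nu$ whenever pixel $i$ lies in $R_\nu$, the other pixels being arbitrary. If all widths are at least $2^{3q+1}$, then (b) still holds when only cubes of level at least $0$ and cores of level at least $q$ are used. For a fixed partition sampled on finer grids, with widths of order $N$, condition (5) becomes $n\delta^2\ge C\sigma^2\ln(2/\alpha)$.

### 3.2. Accuracy of the boundaries

When all adjacent pairs satisfy (5), we identify each seed with the index of the region that contains it. Let $W$ be the number of mislabeled pixels, and put
$$L=1+\ln\ln\max\{e,\ \min(\sigma,\Delta)/\delta\}.$$

**Theorem 3.2.** *For $\eta\in(0,1/2]$ there are constants $A,C,c>0$, depending only on $d$, $J$ and $\eta$, with the following property. Let $m^0\ge2$, and let all adjacent pairs satisfy (5).*

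*(a) On $\mathcal E$, every pixel $x$ of $R_\nu$ has $\nu\in\mathcal A(x)$. Moreover, $\mathcal A(x)=\{\nu\}$ unless, for some $\kappa$,*
$$\operatorname{dist}(x,\Gamma_{\nu\kappa})^d\le C\,\frac{\sigma^2}{\delta_{\nu\kappa}^2}\ln\frac{2n\delta_{\nu\kappa}^2}{\alpha\sigma^2}.$$

*(b) For every pixel $x$,*
$$P(\mathcal E\cap\{x\text{ is mislabeled}\})\le\exp\Bigl\{CL-\frac{1-\eta}8V(x)\Bigr\},$$
*where, with the minimum taken over all adjacent pairs,*
$$V(x)=\min_{\nu,\kappa}\frac{\delta_{\nu\kappa}^2}{\sigma^2}\max\{1,\ c\operatorname{dist}(x,\Gamma_{\nu\kappa})^d\}.$$

*(c) The number of mislabeled pixels satisfies*
$$E(W1_{\mathcal E})\le\begin{cases}CLb\,(\sigma/\delta)^{2/d},&\delta<\sigma,\\[2pt] Cb\exp\{-(1-\eta)\delta^2/(8\sigma^2)\},&\delta\ge\sigma.\end{cases}$$

By (a), the sets $\mathcal A(x)$ are simultaneous confidence sets for the true labels. They yield an inner and an outer bound for every region, and the gap between the two adapts to the contrast of each interface.

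The factor $L$ is bounded if $\delta/\sigma$ is bounded away from zero, or if $\Delta/\delta$ is bounded. It is always $O(\ln\ln n)$. For $d=2$ and $\delta<\sigma$, the rate in (c) is thus essentially $b\sigma/\delta$. The bound of Yu, Madrid Padilla and Rinaldo (2022) for two pieces is $b(\sigma/\delta)^2\ln n$.

### 3.3. The condition and the rates are optimal

Let $\Phi$ be the standard normal distribution function.

**Theorem 3.3.** *Let the noise be independent $N(0,\sigma^2)$, and let $J\ge3$.*

*(a) Let $\alpha\le1/5$ and let $r\le N/6$ be a positive integer. Suppose that some estimator equals $m^0$ with probability at least $1-\alpha$ for every image whose regions have width $r$ and whose contrasts are at least $\delta$. Then*
$$\delta^2r^d\ge c\,\sigma^2\ln\{2n/(\alpha r^d)\},$$
*where $c>0$ depends only on $d$.*

*(b) Let $m\ge2$ divide $N$, and let $s\le N/(8m)$ be a positive integer. Put*
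$$T=(m-1)\lfloor N/(3s)\rfloor^{d-1},\qquad \beta=\Phi\{-s^{d/2}\delta/(2\sigma)\}.$$
*There is a family of images with $m$ regions of width $N/(4m)$, all contrasts equal to $\delta$, and $b$ of order $mN^{d-1}$, such that for every labeling rule each of the following holds for some image in the family:*

*(i) a certain pixel at distance at least $s/4$ from all interfaces is mislabeled with probability at least $\beta$;*

*(ii) $EW\ge Ts^d\beta$;*

*(iii) with probability at least $1-(1-\beta)^T$, some pixel at distance at least $s/4$ from all interfaces is mislabeled.*

Part (a) shows that (5) is necessary, including its logarithm and its dependence on $\alpha$. Statement (i) shows that the exponent $V(x)$ has the right order and, for $s=1$, that the constant $1/8$ cannot be increased.

Taking $s=\lceil(\sigma/\delta)^{2/d}\rceil$ in (ii) matches Theorem 3.2(c), apart from $L$ and $\eta$. For $d\ge2$ and fixed $\alpha$, taking $s^d$ of order $(\sigma/\delta)^2\ln T$ in (iii) matches Theorem 3.2(a).

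Finally, fix $\zeta>0$ and let $b\to\infty$. If $\delta^2\ge(8+\zeta)\sigma^2\ln b$ and (5) holds with a large enough $A$, then all pixels are labeled correctly with probability at least $1-\alpha-o(1)$. If $\delta^2\le(8-\zeta)\sigma^2\ln b$, then (iii) with $s=1$ shows that the worst-case probability of this event tends to zero for every method.

### 3.4. BIC segmentation is inconsistent and MDL segmentation is suboptimal

Let $d=2$. Following Aue and Lee (2011), we bound the number of candidate regions and require each of them to contain a ball. Precisely, fix $M\ge2$ and $\tau\in(0,1/4]$. Minimize the criteria (2) over all partitions into at most $M$ connected regions, each containing a square of side $\tau N$.

**Theorem 3.4.** *Let the noise be independent $N(0,\sigma^2)$. There is a constant $c>0$, depending only on $M$ and $\tau$, such that the following hold as $n\to\infty$.*

*(a) Suppose that $m^0<M$ and that each true region contains a square of side $4\tau N$. For AIC and for BIC, the probability of selecting $m^0$ regions with fewer than $cn$ mislabeled pixels tends to zero.*

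*(b) Let $f$ equal $0$ on the left half of the image and $\delta$ on the right half, with $\delta\le c\,\sigma n^{-1/4}$. The probability that MDL selects two regions tends to zero.*

By (a), BIC splits even a blank image. The consistency of BIC asserted in Section 3.2 of Aue and Lee (2011) therefore cannot hold without a further restriction on the candidate boundaries. In (b), the procedure of Section 2 already succeeds when $\delta$ is a large multiple of $\sigma n^{-1/2}$. Both findings agree in direction with the simulations in that paper, where BIC tended to give too many regions and MDL too few at low signal-to-noise ratios.

## 4. Concluding remarks

Up to a constant and in the minimax sense, whether the regions of an image can be counted is decided by the contrast and the widths of each adjacent pair. The number of regions and the total length of their boundaries play no further role. A linear-time method works up to this limit without knowing any of the widths or contrasts.

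The results have limitations. The constant $A$ is of order $J^{3d}\ln(2J)$ and has not been optimized, and no numerical experiments are reported. One narrow neck lowers the width of a whole region, so (5) can be conservative for a particular image. We do not know whether the factor $L$ can be removed when the contrasts are both small and very unequal. Lastly, the seeds are connected, but the pixels assigned to a seed may include small islands near the boundary.

## Appendix: Proofs

In A.1 and A.2 we work on $\mathcal E$. Let $k_\nu$ be the largest integer with $2^{k_\nu+1}\le r_\nu$, so that $-2\le k_\nu<p$. Put $k_{\nu\kappa}=\min(k_\nu,k_\kappa)$. Three facts are used repeatedly.

- If $Q\subset R_\nu$, then $\mu_\nu\in I(Q)$. Hence every subset of a region is flat.
- If $z\in U_k$, then $B(z,2^k)$ is flat.
- A connected set that meets $R_\nu$ but none of its interfaces lies in the interior of $R_\nu$. Indeed, the pixels containing a boundary point of $R_\nu$ are connected through faces containing that point, so the point lies on an interface of $R_\nu$.

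### A.1. Proof of Theorem 3.1

**Lemma A.1.** *Let $\eta_0\in(0,1/5]$ and $G=2^{(3q+2)d}$. If (5) holds with $A\ge4G(1+\ln G)/\eta_0^2$, then*
$$\rho_{k_{\nu\kappa}-3q}\le\eta_0\delta_{\nu\kappa}. \tag{6}$$

*Proof.* Write $r=r_{\nu\kappa}$. Since $2^{k_{\nu\kappa}}>r/4$, we have $v_{k_{\nu\kappa}-3q}\ge r^d/G$. The expression defining $\rho_k^2$ decreases in $v_k$, and $\ln\{2n/(\alpha r^d)\}\ge1$. Hence
$$\rho_{k_{\nu\kappa}-3q}^2\le\frac{4G\sigma^2}{r^d}\ln\frac{2nG}{\alpha r^d}\le\frac{4G(1+\ln G)\sigma^2}{r^d}\ln\frac{2n}{\alpha r^d}.\qquad\square$$

**Lemma A.2.** *Let $z\in R_\nu$, let $k$ be an integer, and let $j\le\min(k-q,k_\nu)$.*

*(a) If $k\le p$ and $D_\nu(z)\ge2^{k+1}$, then every cube $Q\ni z$ of level $k$ has $Q^*\subset R_\nu$, and so is quiet.*

*(b) The ball $B(z,2^k)$ contains a cube of level $j$ that lies in $R_\nu$.*

*(c) If $z\in U_k$, then the curve $\gamma_z$ lies in $U_j$.*

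*Proof.* Part (a) holds because $Q^*\subset B(z,2^{k+1})$ and $R_\nu$ is closed.

For (b) and (c), let $Q_t$ be a cube of level $j$ containing $\gamma_z(t)$. If $t\le2^{k-1}$, then, since $j\le k-2$,
$$Q_t^*\subset B(z,2^{k-1}+2^{j+1})\subset B(z,2^k).$$
If $t\ge2^{k-1}$, then (4) and $J\le2^{q-2}$ give $D_\nu(\gamma_z(t))\ge2^{j+1}$, so $Q_t^*\subset R_\nu$ by (a). Taking $t=2^{k-1}$ proves (b). If $z\in U_k$, then $Q_t^*$ is flat in both cases, which proves (c). $\square$

**Lemma A.3.** *Suppose that (6) holds and that $U_k$ meets $\Gamma_{\nu\kappa}$. Then $k<k_{\nu\kappa}-2q$ and $\delta_{\nu\kappa}\le4\rho_{k-q}$.*

*Proof.* Let $z\in U_k\cap\Gamma_{\nu\kappa}$ and $j=\min(k-q,k_{\nu\kappa})$. By Lemma A.2(b), the flat set $B(z,2^k)$ contains a cube of level $j$ from each of the two regions. Their intervals intersect and contain $\mu_\nu$ and $\mu_\kappa$, respectively. Therefore $\delta_{\nu\kappa}\le4\rho_j$. By (6) this forces $j<k_{\nu\kappa}-3q$, and in particular $j=k-q$. $\square$

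*Proof of part (b).* Take $\eta_0=1/5$ in Lemma A.1. For each region, fix a cube $P_\nu$ of level $k_\nu$ containing $c_\nu$. By Lemma A.2(a), it is quiet and lies in $R_\nu$.

First, every core that meets $R_\nu$ lies in the interior of $R_\nu$. Otherwise a core of some level $k$ contains a point $z\in\Gamma_{\nu\kappa}$, and Lemma A.3 gives $k<k_{\nu\kappa}-2q$. Apply Lemma A.2(c) in both regions. It shows that the component of $U_{k-q}$ containing $z$ also contains $c_\nu$ and $c_\kappa$, and hence $P_\nu$ and $P_\kappa$. This component is flat, so
$$\delta_{\nu\kappa}\le2\rho_{k_\nu}+2\rho_{k_\kappa}\le4\rho_{k_{\nu\kappa}},$$
contradicting (6).

Second, the component $K_\nu$ of $U_{k_\nu-q}$ that contains $c_\nu$ is a core. Its level is at least $k_0$, and it meets $U_{k_\nu}$ at $c_\nu$. By Lemma A.3, the set $U_{k_\nu-2q}$ meets no interface of $R_\nu$. Its component containing $c_\nu$ therefore lies in $R_\nu$ and is flat.

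Third, let $K\subset R_\nu$ be any core, of level $k$, and choose $z\in K\cap U_{k+q}$. By Lemma A.2(c), the curve $\gamma_z$ joins $z$ to $c_\nu$ inside $U_{\min(k,k_\nu)}$. If $k\le k_\nu$, then $c_\nu\in K$. If $k>k_\nu$, then $K\subset K_\nu$.

Thus every core that meets $R_\nu$ is contained in a core that contains $c_\nu$. The latter cores are nested, and the largest is the only seed that meets $R_\nu$. $\square$

We denote this seed by $\hat K_\nu$ and its level by $\hat k_\nu$. The proof shows that
$$\hat k_\nu\le k_\nu-q,\qquad P_\nu\subset\hat K_\nu\subset\operatorname{int}R_\nu. \tag{7}$$
If all $k_\nu\ge3q$ and all cores have level at least $q$, the proof uses only cubes of nonnegative level. It uses the values $f_i$ only on cubes contained in a single region. This gives the extension stated at the end of Section 3.1.

*Proof of part (a).* Fix a cover by $m_J(f)$ John sets on each of which $f$ is constant. Let $K$ be a core of level $k$, choose $z\in K\cap U_{k+q}$, and follow the curve from $z$ to the center of a covering set that contains $z$.

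Let $Q$ be a cube of level $k$ containing the position at time $t$. For $t\le2^{k+q-1}$, the set $Q^*$ lies in the flat ball $B(z,2^{k+q})$. For larger $t$ the depth is at least $2^{k+1}$, so $Q^*$ lies in the John set and is again flat. The curve therefore stays in $U_k$, and $K$ contains the center. Since seeds are disjoint, $\hat m\le m_J(f)$. $\square$

### A.2. Proof of Theorem 3.2

Take $\eta_0=\eta/9$ in Lemma A.1. Write $\hat I_\nu$ for the interval of the seed $\hat K_\nu$. By (6) and (7), it contains $\mu_\nu$ and has length at most
$$2\rho_{k_\nu}\le2\eta_0\delta_{\nu\kappa}\qquad\text{for every }R_\kappa\text{ adjacent to }R_\nu. \tag{8}$$

Put $H=2^{q+2}+2$. Summing the possible moves over the remaining levels shows that every cube $Q$ of level $k$ in a chain to $x$ satisfies
$$Q^*\subset B(x,H2^k). \tag{9}$$

**Lemma A.4.** *For every pixel $x$ of $R_\nu$ there is a chain from $\hat K_\nu$ to $x$ all of whose cubes satisfy $Q^*\subset R_\nu$.*

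*Proof.* Let $\gamma$ be the curve in (4) that starts at the center of $x$. Put $t_k=J2^{k+1}$ for $k>k_0$, and $t_{k_0}=0$. Then
$$D_\nu(\gamma(t))\ge2^{k+1}\qquad\text{for }t\ge t_k\text{ and }k_0\le k\le\hat k_\nu.$$
This follows from (4), except when $k=k_0$ and $t\le J2^{k_0+1}\le1/8$. In that case $\gamma(t)$ is still at depth at least $3/8$ inside the pixel $x$.

By Lemma A.2(a), every cube of level $k$ containing $\gamma(t)$, with $t\ge t_k$, has $Q^*\subset R_\nu$. In particular, a cube of level $\hat k_\nu$ containing $\gamma(t_{\hat k_\nu})$ is joined to $c_\nu$ inside $U_{\hat k_\nu}$, and so belongs to $\hat K_\nu$. Start the chain there.

For $k=\hat k_\nu-1,\dots,k_0$, pass to a subcube containing $\gamma(t_{k+1})$. Then follow $\gamma$ backward to time $t_k$, in time steps of at most $2^{k-1}$. Consecutive cubes touch or coincide, and at most $\lceil8J\rceil\le2^{q+1}$ steps are needed. $\square$

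**Lemma A.5.** *Suppose that a rectangular box contains two cubes of $h^d$ pixels each, lying in different parts of a partition. Then the box contains at least $h^{d-1}$ faces that separate different parts.*

*Proof.* Join each pixel of the first cube to the corresponding pixel of the second, correcting one coordinate after another. These $h^d$ paths stay in the box, and each crosses a separating face. They are translates of one path, which has at most one straight run in each direction. A given face is therefore crossed by at most $h$ of them. $\square$

*Proof of part (a).* Lemma A.4 gives $\nu\in\mathcal A(x)$. The cubes of a chain from another seed to $x$ have a connected union, so one of them, of level $k$ say, meets some $\Gamma_{\nu\kappa}$. Put $w^2=v_{k-q}\delta_{\nu\kappa}^2/\sigma^2$. Lemma A.3 gives
$$w^2\le32\ln\frac{4n^2\delta_{\nu\kappa}^4}{\alpha\sigma^4w^4}.$$
It follows that $w^2\le64\ln\{2n\delta_{\nu\kappa}^2/(\alpha\sigma^2)\}$. For $w<1$ this is trivial, since the logarithm is at least $1$ by (5). By (9), $\operatorname{dist}(x,\Gamma_{\nu\kappa})^d\le(H2^q)^dv_{k-q}$, and the claim follows. $\square$

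*Proof of part (b).* Take $c=(H2^q)^{-d}$ in the definition of $V$. We may assume that $V(x)\ge1$. Put $\theta=\min(\sigma,\Delta)$ and $j^0=\frac2d\log_2(\sigma/\theta)$. By (8), $|\hat\Delta-\Delta|\le\Delta/4$, so $|\hat\jmath-j^0|\le1$. Hence $\pi_j^-\le\pi_j\le\pi_j^+$, with the deterministic bounds
$$\pi_j^-=2\{\ln(2+|j-j^0|)\}^{1/2},\qquad\pi_j^+=2\{\ln(4+|j-j^0|)\}^{1/2}.$$

For $0\le j\le p$, let $Z_j$ be the maximum of $v_j^{1/2}|\bar\varepsilon_P|/\sigma$ over the at most $C$ cubes $P$ of level $j$ that meet $B(x,H2^{j+q})$. Put $Z=\max_j(Z_j-\pi_j^-)$. By (1), for $u\ge0$,
$$P(Z\ge u)\le C\sum_je^{-(u+\pi_j^-)^2/2}\le Ce^{-u^2/2}\sum_j(2+|j-j^0|)^{-2}\le C'e^{-u^2/2}. \tag{10}$$

Let $x$ belong to $R_\nu$. By (9) and $\mu_\nu\in\hat I_\nu$, the chain of Lemma A.4 has score at most $Z$. If $x$ receives a label $\lambda\ne\nu$, some chain from $\hat K_\lambda$ to $x$ must also have score at most $Z$.

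This second chain leaves $R_\lambda$. So one of its cubes $Q$, of level $k$ say, contains a point $z\in\Gamma_{\lambda\kappa}$ for some $\kappa$. By Lemmas A.3 and A.2(b), the ball $B(z,2^k)\subset Q^*$ contains a cube $P\subset R_\kappa$ of level $k-q$. Put
$$j=\max(k-q,0),\qquad w=v_j^{1/2}\delta_{\lambda\kappa}/\sigma.$$
By (9), $w^2\ge V(x)\ge1$. By (3) and (8), the score of $Q$ is at least $(1-2\eta_0)w-Z_j-\pi_j^+$. Since $Z_j\le Z+\pi_j^+$, we obtain
$$2Z\ge(1-2\eta_0)w-2\pi_j^+. \tag{11}$$

It remains to bound $\pi_j^+$. The definitions give $j-j^0=\frac2d\log_2(w\theta/\delta_{\lambda\kappa})$. This quantity is nonnegative: if $\theta=\sigma$ then $j^0=0$, and otherwise $\theta=\Delta\ge\delta_{\lambda\kappa}$. Consequently
$$4+|j-j^0|\le10\,w\ln\max(e,\theta/\delta).$$
Hence $(\pi_j^+)^2\le4\ln w+10L$, and so $\pi_j^+\le\eta_0w+CL^{1/2}$. By (11), mislabeling $x$ on $\mathcal E$ implies
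$$Z\ge\tfrac12(1-4\eta_0)V(x)^{1/2}-CL^{1/2}.$$
Now apply (10) and the inequality $(u-u')_+^2\ge(1-\eta_0)u^2-u'^2/\eta_0$ for $u,u'\ge0$. The result follows because $(1-\eta_0)(1-4\eta_0)^2\ge1-\eta$. $\square$

*Proof of part (c).* Let $\delta\ge\sigma$, so that $L=1$. Summing (b) over the pixels $x$ and the interface faces $F$ gives
$$E(W1_{\mathcal E})\le Ce^{-(1-\eta)\delta^2/(8\sigma^2)}\sum_F\sum_x\exp\bigl[-\{c\operatorname{dist}(x,F)^d-1\}_+/16\bigr].$$
The inner sum is bounded, which proves the claim.

Now let $\delta<\sigma$. For $u\ge1$ we have $\min(1,e^{u-u'})\le e^{1-u'/u}$. The probability in (b) is therefore at most $\exp\{1-V(x)/(16CL)\}$.

Assign to each interface the smallest $s\in\{1,2,4,\dots\}$ with $s^d\delta_{\nu\kappa}^2\ge\sigma^2$, and let $G_s$ be the union of the interfaces assigned to $s$. Only values $s\le2(\sigma/\delta)^{2/d}$ occur, and
$$V(x)\ge c\min_s\{\operatorname{dist}(x,G_s)/s\}^d.$$
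Choose a maximal set $Y_s\subset G_s$ whose points are more than $2s$ apart. We claim that
$$\#Y_s\le Cb\,s^{1-d}.$$

For $s\le2^q$ this follows from $\#Y_s\le b$. Let $s=2^i>2^q$, and let $z\in Y_s$ lie on an interface $\Gamma_{\nu\kappa}$ assigned to $s$. By (5), $s<2r_{\nu\kappa}$, and so $i-q\le k_{\nu\kappa}$. By Lemmas A.2(b) and A.5, the ball $B(z,s)$ contains at least $(s2^{-q})^{d-1}$ interface faces. These balls are disjoint, which proves the claim.

Every point of $G_s$ is within $2s$ of $Y_s$. Thus, for some $c'>0$,
$$E(W1_{\mathcal E})\le e\sum_s\sum_{z\in Y_s}\sum_x\exp\Bigl[-\frac{c'\{\operatorname{dist}(x,z)-2s\}_+^d}{Ls^d}\Bigr]\le C\sum_sb\,s^{1-d}Ls^d\le C'Lb\,(\sigma/\delta)^{2/d}.\qquad\square$$

### A.3. Proof of Theorem 3.3

*Part (a).* Place $n_r=\lfloor N/(6r)\rfloor^d$ disjoint cells of side $6r$ in $\Omega$. Compare the zero image with the $n_r$ images that equal $\delta$ on the central cube of side $2r$ in one cell and vanish elsewhere.

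All regions of these images have width $r$. Inside the cube, move straight to its center. Outside it, move radially away until the depth is $r$, and then travel within the points of depth at least $r$, which form a connected set in each region. The zero image has one region and the others have more.

Put $\xi=(2r)^d\delta^2/\sigma^2$. The $\chi^2$ divergence of the uniform mixture of the alternatives from the zero image is $(e^\xi-1)/n_r$. If $\xi\le\ln n_r$, their total variation distance is at most $1/2$, and some error probability is at least $1/4>\alpha$. Hence $\xi>\ln n_r$.

Comparison with a single alternative gives $\Phi(-\xi^{1/2}/2)\le\alpha$, and so $\xi\ge c\ln(1/\alpha)$. Since $n_r\ge n/(12r)^d$, the two bounds together prove (a).

*Part (b).* Call the first coordinate vertical. Cut $\Omega$ into $m$ horizontal slabs of thickness $h=N/m$, with alternating values $0$ and $\delta$. On each of the $m-1$ separating planes, place $\lfloor N/(3s)\rfloor^{d-1}$ cells of side $3s$. Above the middle of each cell is a cube of side $s$, resting on the plane, which we call a *site*. Each of the $T$ sites may be given either to the slab above or to the slab below. This defines $2^T$ images, each with $m$ regions and with $b$ of order $mN^{d-1}$.

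To check the widths, note that the middle plane of each slab has depth at least $h/2-s\ge h/4$. It can be reached as follows.

- From a site that protrudes from the slab, move to the center of the site and then down. The depth at time $t$ is at least $\min\{t,\max(s/2,t-s),h/4\}$.
- From any other point above the middle plane, move straight down. The depth is at least $\min(t,h/4)$.
- From a point below the middle plane, move up. If the point lies beside a site that belongs to the slab below, and in the same cell, move at the same time horizontally away from that site until the edge of the cell is reached. The depth is at least $\min\{t,\max(s,t-s),h/4\}$.

In all cases the depth is at least $\min(t/3,h/4)$. Continuing within the middle plane to a fixed center gives (4).

Now draw the image uniformly from the family. Given the data, the assignments of the sites are independent. Labeling a pixel of a site amounts to a test between two Gaussian means at distance $s^{d/2}\delta$, whose Bayes error is $\beta$. Summing over the pixels of all sites gives (ii).

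In each site, choose a pixel closest to its center. This pixel is at distance at least $s/4$ from all interfaces, in every image of the family. Each chosen pixel is mislabeled with average probability at least $\beta$, which gives (i). By independence, all $T$ of them are correct with average probability at most $(1-\beta)^T$, which gives (iii). $\square$

### A.4. Proof of Theorem 3.4

By scaling we may take $\sigma=1$.

*Part (a).* Let $w=4\lceil\tau N/4\rceil$. In $R_1$, choose a rectangle with rows $0,\dots,w$ and $2w$ columns. Choose it so that it is surrounded by a ring of pixels of $R_1$ and leaves free a square of side $\tau N$ in $R_1$. Let $S$ consist of

- the left half of the rectangle,
- the rows whose number is divisible by $4$, and
- the pixels of the odd rows in the right half for which $\varepsilon_i>0$.

Each odd row lies between a row congruent to $0$ and a row congruent to $2$ modulo $4$. Hence both $S$ and $R_1\setminus S$ are connected, and splitting off $S$ gives an admissible partition.

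By the law of large numbers, $\sum_{i\in S}\varepsilon_i\ge c_1n$ with probability tending to one, where $c_1>0$ depends only on $\tau$. This partition then has
$$\mathrm{RSS}\le\|\varepsilon\|^2-\Bigl(\sum_{i\in S}\varepsilon_i\Bigr)^2\Big/\#S\le\|\varepsilon\|^2-c_1^2n.$$
The AIC and BIC penalties are $O(\ln n)$. So the selected partition has $\mathrm{RSS}\le\|\varepsilon\|^2-c_1^2n/2$ with probability tending to one.

On the other hand, consider any partition into $m^0$ regions that agrees with the truth outside a set $F$ of at most $cn$ pixels, where $c\le\tau^2$. It satisfies
$$\mathrm{RSS}\ge\|\varepsilon\|^2-\sum_{i\in F}\varepsilon_i^2-\sum_\nu\frac{(\sum_{i\in R_\nu\setminus F}\varepsilon_i)^2}{\#(R_\nu\setminus F)}.$$
With probability tending to one, $\|\varepsilon\|^2\le2n$, $\sum_i\varepsilon_i^4\le4n$, and $|\sum_{i\in R_\nu}\varepsilon_i|\le c^{1/2}n$ for all $\nu$. By the Cauchy–Schwarz inequality, the right side is then at least
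$$\|\varepsilon\|^2-(2c^{1/2}+9Mc/\tau^2)\,n$$
for all such $F$ at once. For small $c$, none of these partitions is selected.

*Part (b).* The interface of a partition into two connected regions is a simple path or cycle of pixel edges, and it determines the partition. By Lemma A.5, its length $\ell$ is at least $\tau N$.

After the first step of such a path, each block of three steps can be chosen in at most $25$ ways, because three turns in the same direction would close a unit square. So there are at most $Cn\,25^{\ell/3}$ interfaces of length $\ell$. Each raises the MDL penalty by at least $\ell\ln3$ over that of the trivial partition.

Let $P_0$ be the law of the data for the constant image $\delta/2$. For a fixed two-region partition, let $X$ be the ratio of its RSS to that of the trivial partition. Under $P_0$, the ratio $X$ has the Beta$((n-2)/2,1/2)$ distribution, so $E_0X^{-(n-3)/2}\le Cn^{1/2}$. Markov's inequality gives
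$$P_0\Bigl(\frac n2\ln\frac1X\ge\ell\ln3\Bigr)\le Cn^{1/2}\,3^{-\ell(n-3)/n}.$$
Since $25^{1/3}<3$, summing over $\ell\ge\tau N$ shows that, for large $n$, MDL selects two regions with $P_0$-probability at most $e^{-c_2N}$. Here $c_2>0$ depends only on $\tau$.

The likelihood ratio of the true image with respect to $P_0$ has second moment $e^{n\delta^2/4}\le e^{c^2N/4}$. By the Cauchy–Schwarz inequality, the true probability of selecting two regions is at most $\exp\{(c^2/4-c_2)N/2\}$. This tends to zero if $c^2<4c_2$. $\square$

### A.5. Running time

Step 1 examines the levels $-2q-2,\dots,p$, which contain $O(n)$ cubes in total. One upward pass computes, for every such cube $Q$, its average and the intersection of the intervals of all its dyadic subcubes. Whether $Q$ is quiet is then decided in constant time.

The components of $U_k$ are found by a graph search, and their flatness by one pass over the levels $k$ and above. Both cost $O(n2^{-kd})$. The cores and seeds are read off from the resulting tree of components.

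In Step 2, the chains from a seed of level $\hat k$ stay within distance $H2^{\hat k}$ of it. This neighborhood has at most a constant times the volume of the seed, and the seeds are disjoint. On each level, the lowest chain scores are obtained from those of the level above by $2^{q+1}$ rounds of minimization over touching cubes. The total cost is again $O(n)$.
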